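\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\height}{\mathrm{H}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Diophantine approximation]{Diophantine approximation and the
automorphic spectrum at a single place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh, Gorodnik and Nevo bounded the rate of Diophantine approximation on
almost simple groups and their homogeneous varieties in terms of automorphic
integrability exponents. We give a short proof of these bounds, for all number
fields and all sets of places, with the same exponents and the same
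uniformity. A volume count shows that one auxiliary place always suffices. At
one place the definition of the integrability exponent can be applied
directly, so neither spherical functions nor a mean ergodic theorem is needed.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The strong approximation theorem says that the rational points of a simply
connected group are dense in suitable products of its local groups. It does
not say how large a height is needed to reach a given accuracy. Waldschmidt
\cite{W} studied this kind of question for Abelian varieties. Ghosh, Gorodnik
and Nevo \cite{GGN1} obtained bounds for semisimple groups and their
homogeneous varieties, and their exponents are optimal in several cases. The
purpose of this paper is to give a simpler proof of their theorems.

Let $K$ be a number field and $V_K$ its set of places. For non-Archimedean
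$v$, let $O_v$ be the ring of integers of $K_v$ and $q_v$ the order of the
residue field $k_v$. A uniformiser has absolute value $q_v^{-1}$, and we put
$I_v=\{q_v^{-j}\}_{j\ge1}$. For Archimedean $v$, let $|\cdot|_v$ be the usual
modulus and $I_v=(0,1)$. Put $r_v=2$ for complex $v$ and $r_v=1$ otherwise.
With $\|\cdot\|_v$ the maximum norm, the height of a vector or a matrix
is\footnote{Squaring the factors at the complex places would only change the
constants $c_v$ in \eqref{eq:sub}.}
$$
\height(x)=\prod_{v\in V_K}\max(1,\|x\|_v).
$$
For $R\subset V_K$, the ring $O_R$ consists of the elements of $K$ that are
integral at all non-Archimedean places outside $R$.

Let $\G\subset\mathrm{GL}_n$ be a connected almost simple $K$-group. We write
$G_v=\G(K_v)$, and $G_R$ for the restricted product of the $G_v$ over
$v\in R$. Let $\X\subset\mathbb A^n$ be a quasi-affine $K$-variety on which the
linear action of $\G$ is transitive. This includes $\X=\G$, acted on by left
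multiplication in the space of matrices. Throughout the paper we fix a
partition
$$
V_K=S\sqcup T
$$
such that $\G$ is isotropic at some place of $T$. Either part may be infinite.
Given a finite nonempty $S'\subset S$, a point
$x\in X_{S'}=\prod_{v\in S'}\X(K_v)$, and $\epsilon=(\epsilon_v)_{v\in S'}$
with $\epsilon_v\in I_v$, put
$$
\omega_S(x,\epsilon)=\min\{\height(z):\ z\in\X(O_{T\cup S'}),\
\|x_v-z\|_v\le\epsilon_v\text{ for }v\in S'\},
$$
where $\min\emptyset=\infty$. The symbols $S'$ and $\epsilon$ always have this
meaning. For $x\in G_S$ we apply the definition to the projection of $x$ to
$G_{S'}$. \emph{Bounded} means relatively compact.

Three quantities enter the estimates. The first is the growth exponent
$$
\fa_S(\G)=\sup_{\Omega}\ \limsup_{h\to\infty}
\frac{\log|\{\gamma\in\G(K)\cap\Omega:\ \height(\gamma)\le h\}|}{\log h},
$$
where $\Omega$ ranges over the bounded subsets of $G_S$. It is finite, because
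the number of matrices over $K$ of height at most $h$ grows polynomially. The
second measures the size of a set $R$ of places:
$$
\sigma_R=\limsup_{N\to\infty}
\frac{\log\big(1+|\{v\in R\text{ non-Archimedean}:\ q_v\le N\}|\big)}{\log N}.
$$

The third is spectral. The group $\G(K)$ is a lattice in $G_{V_K}$
\cite[\S5.3]{PR}. Let $\mu$ be the invariant probability measure on
$\Upsilon=G_{V_K}/\G(K)$, and $\pi$ the representation on $L^2(\Upsilon)$ by
left translation. An \emph{automorphic character} is a continuous unitary
character of $G_{V_K}$ trivial on $\G(K)$. Let $L^2_{00}(\Upsilon)$ be the
orthogonal complement of these characters. Fix maximal compact subgroups
$U_v\subset G_v$ as in \cite{GGN1}; only their compactness will matter. Let
$\mathcal H_v$ be the space of $U_v$-invariant vectors in $L^2_{00}(\Upsilon)$,
and put
\begin{align*}
\fq_v(\G)&=\inf\{q>0:\ \langle\pi(\cdot)\phi,\phi\rangle\in L^q(G_v)
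\text{ for all }\phi\in\mathcal H_v\},\\
\fq_T(\G)&=(1+\sigma_T)\sup_{v\in T}\fq_v(\G).
\end{align*}
It is known that $\fa_S(\G)>0$ and $\fq_T(\G)<\infty$ (for the latter see
\cite{Cl,GMO}). These two facts serve only to make the statements below
non-vacuous.

The main theorem is the following.

\begin{Theorem}[{\cite[Theorem 1.3]{GGN1}}]\label{th:1}
Suppose that $\G$ is simply connected.
\begin{enumerate}
\item[(i)] Almost every $x\in G_S$ has the following property. For all
$\delta>0$ and $S'$ there is $\epsilon_0(x,S',\delta)>0$ such that
$$
\omega_S(x,\epsilon)\le\Big(\prod_{v\in S'}
\epsilon_v^{-r_v\frac{\dim\G}{\fa_S(\G)}-\delta}\Big)^{\fq_T(\G)/2}
$$
whenever $\epsilon_v<\epsilon_0(x,S',\delta)$ for all $v\in S'$.
\item[(ii)] For all $\delta>0$ and bounded $\Omega\subset G_S$ there are
numbers $\epsilon_v^0(\Omega,\delta)\in(0,1]$, almost all equal to $1$, such
that
$$
\omega_S(x,\epsilon)\le\Big(\prod_{v\in S'}
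\epsilon_v^{-r_v\frac{\dim\G}{\fa_S(\G)}-\delta}\Big)^{\fq_T(\G)}
$$
for every $x\in\Omega$ and every $S'$, whenever
$\epsilon_v<\epsilon_v^0(\Omega,\delta)$ for all $v\in S'$.
\end{enumerate}
\end{Theorem}

The same argument proves its two companions. One makes part (i) uniform in
$S'$, and the other treats homogeneous varieties.

\begin{Theorem}[{\cite[Theorem 1.5]{GGN1}}]\label{th:2}
Suppose that $\G$ is simply connected. For almost every $x\in G_S$ and all
$\delta>0$ there are numbers $\epsilon_v^0(x,\delta)\in(0,1]$, almost all
equal to $1$, such that
$$
\omega_S(x,\epsilon)\le\Big(\prod_{v\in S'}
\epsilon_v^{-\frac{r_v\dim\G+\sigma_S}{\fa_S(\G)}-\delta}\Big)^{\fq_T(\G)/2}
$$
for every $S'$, whenever $\epsilon_v<\epsilon_v^0(x,\delta)$ for all
$v\in S'$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.6]{GGN1}}]\label{th:3}
Let $\G$ and $\X$ be as above, with $\G$ not necessarily simply connected. Fix
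$S'$, and let $\mathcal X$ be the closure of $\X(O_{T\cup S'})$ in $X_{S'}$.
\begin{enumerate}
\item[(i)] For almost every $x\in\mathcal X$ and all $\delta>0$ there is
$\epsilon_0(x,S',\delta)>0$ such that
$$
\omega_S(x,\epsilon)\le\Big(\prod_{v\in S'}
\epsilon_v^{-r_v\frac{\dim\X}{\fa_S(\G)}-\delta}\Big)^{\fq_T(\G)/2}
$$
whenever $\epsilon_v<\epsilon_0(x,S',\delta)$ for all $v\in S'$.
\item[(ii)] For all bounded $Y\subset\mathcal X$ and $\delta>0$ there is
$\epsilon_0(Y,S',\delta)>0$ such that
$$
\omega_S(x,\epsilon)\le\Big(\prod_{v\in S'}
\epsilon_v^{-r_v\frac{\dim\X}{\fa_S(\G)}-\delta}\Big)^{\fq_T(\G)}
$$
for every $x\in Y$, whenever $\epsilon_v<\epsilon_0(Y,S',\delta)$ for all
$v\in S'$.
\end{enumerate}
\end{Theorem}

\begin{remark}
In \cite{GGN1} the definition of $\sigma_R$ is printed without the logarithm
in the numerator. The quantity used here is no larger than the printed one, so
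the theorems above imply those of \cite{GGN1} under either reading.
\end{remark}

The proof in \cite{GGN1} averages over height balls in the whole group $G_T$.
Since $T$ may be infinite, it needs spectral estimates with constants uniform
in the place. These come from the classification of spherical functions, the
criterion for their integrability, uniform bounds for the Harish-Chandra
function, and the factorisation of irreducible representations of $G_T$. They
lead to two mean ergodic theorems, which are combined with four duality
statements. The later accounts \cite{GGN2,GGN3} and \cite[\S2]{JK} take these
mean ergodic theorems as input. The papers \cite{JK,FGN} obtain better
exponents in special settings by using finer spectral information.

Our starting point is that the factor $1+\sigma_T$ cancels everything that is
gained by using more than one place of $T$. The proof has three steps.
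\begin{enumerate}
\item For every $b<\fa_S(\G)/(1+\sigma_T)$, the height balls in a
\emph{single} group $G_u$, $u\in T$, have volume $\gg h^b$
(Proposition \ref{p:place}). This step involves no representation theory.
\item At one place the size of the constants is irrelevant. The only spectral
estimate we need then follows from the definition of $\fq_u(\G)$ and Baire's
theorem (Lemma \ref{l:baire}).
\item By Chebyshev's inequality, a product $EF$ of two sets contains a rational
point whose height is bounded in terms of their measures
(Proposition \ref{p:product}). Taking two small neighbourhoods gives the
results at every point. Taking for $E$ the set of badly approximated points
gives the results at almost every point.
\end{enumerate}
We use no result of \cite{GGN1}. The standard facts about algebraic groups
that we need are stated in \S\ref{sec:facts}. We do not reprove the mean
ergodic theorems for $G_T$, which have other uses.

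We have not found the reduction in the first step in the literature, but the
tools are borrowed. Height integrals are computed from the Cartan
decomposition in \cite{STT,GMO}, and our Euler product is analogous to the one
in \cite[Proposition 3.4]{GGN1}. Lemma \ref{l:baire} is the closed graph
argument familiar from work on the Kunze--Stein phenomenon \cite{KS,Co}. The
third step is of the expander mixing type; compare the covering arguments in
\cite{Ch} and \cite[\S3]{PS}. The passage to $\Upsilon$, Lemma \ref{l:char},
the comparison of rational points with volume, and the use of the
Borel--Cantelli lemma follow \cite{GGN1}.

\section{An example}\label{sec:example}

The first step can be seen explicitly for $\G=\mathrm{SL}_2$ over $\mathbb Q$
and $S=\{\infty\}$. Here $T$ is the set of all primes, and $\sigma_T=1$. For
$k\ge1$, the elements of height $p^k$ in $G_p$ form the double coset of
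$\mathrm{diag}(p^{-k},p^k)$ under $\G(\mathbb Z_p)$, which consists of
$(1+p^{-1})p^{2k}$ cosets. Thus the height balls at any one prime grow like
$h^2$. On the other hand,
$$
\int_{G_T}\height(g)^{-s}\,dg=\prod_p\frac{1+p^{1-s}}{1-p^{2-s}}<\infty
\qquad\text{for }s>3,
$$
which gives $\fa_S(\G)\le3$. Hence $\fa_S(\G)/(1+\sigma_T)\le 3/2<2$, and any
one prime already supplies more volume than Theorem \ref{th:1} requires.

\section{Semisimple groups and volume growth}

\subsection{Standard facts}\label{sec:facts}

We regard each $G_R$ as a subgroup of $G_{V_K}$. Let $m_v$ be a Haar measure
on the unimodular group $G_v$, with $m_v(\G(O_v))=1$ for non-Archimedean $v$,
and let $m_R$ be the product measure on $G_R$. The formula for $\height$ makes
sense on $G_{V_K}$, and
\begin{equation}\label{eq:sub}
\height(gg')\le c_v\height(g)\height(g')\qquad(g,g'\in G_v),
\end{equation}
where $c_v=n$ for Archimedean $v$ and $c_v=1$ otherwise. Consequently, for
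compact $Q\subset G_{V_K}$,
\begin{equation}\label{eq:compact}
\height(xgy)\asymp_Q\height(g)\qquad(x,y\in Q,\ g\in G_{V_K}).
\end{equation}
For non-Archimedean $v$ let $\varpi_v$ be a uniformiser. For Archimedean $v$
put $\varpi_v=1/2$ and $q_v=2^{r_v}$. Summing over dyadic ranges of $q_v$
gives
\begin{equation}\label{eq:sigma}
\sum_{v\in R}q_v^{-\tau}<\infty\qquad\text{for }\tau>\sigma_R.
\end{equation}

\medskip\noindent\emph{The Cartan decomposition.}
Choose a maximal $K_v$-split torus of $\G$ and a system of positive roots. Let
$\Lambda_v$ be the set of dominant cocharacters. For $\lambda\in\Lambda_v$ put
$$
t_\lambda=\lambda(\varpi_v^{-1}),\qquad
\ell(\lambda)=\sum_{\alpha>0}\langle\alpha,\lambda\rangle\in\mathbb Z_{\ge0},
$$
where roots are counted with multiplicity. A cocharacter is determined by its
pairings with the simple roots. Hence $\ell(\lambda)=0$ only for $\lambda=0$,
and $\ell$ takes the value $k$ at most $(k+1)^n$ times. There is a compact set
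$D_v\subset G_v$ such that
\begin{equation}\label{eq:cartan}
G_v=\bigcup_{\lambda\in\Lambda_v}D_vt_\lambda D_v,\qquad
m_v(D_vt_\lambda D_v)\asymp_v q_v^{\ell(\lambda)}.
\end{equation}
For almost all $v$, with a suitable choice of torus, one can take
\begin{equation}\label{eq:unram}
D_v=\G(O_v),\qquad m_v(D_vt_\lambda D_v)\le C_0\,q_v^{\ell(\lambda)},
\end{equation}
with $C_0$ independent of $v$.\footnote{The order of the absolute Weyl group
will do. By the Bruhat decomposition of $\G(k_v)$, the $O_v$-points of the big
cell have measure at least $1/C_0$. A proportion at least
$q_v^{-\ell(\lambda)}$ of them lies in $D_v\cap t_\lambda D_vt_\lambda^{-1}$,
and the index of this group in $D_v$ is $m_v(D_vt_\lambda D_v)$.}
See \cite[Ch.~I, \S5]{He} for Archimedean $v$, and \cite[\S\S3.3, 3.9]{T} and
\cite[\S3.2]{M} for the other places; compare also \cite[Lemma 6.11]{STT}.

\medskip\noindent\emph{Congruence subgroups.}
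For almost all $v$, Hensel's lemma shows that the principal congruence
subgroup of level $\varpi_v^j$, $j\ge1$, has index
$|\G(k_v)|\,q_v^{(j-1)\dim\G}$ in $\G(O_v)$. The order formula for finite
semisimple groups \cite[\S11]{St} gives
$|\G(k_v)|\le(1+q_v^{-2})^nq_v^{\dim\G}$. So for almost all $v$ and all
$\epsilon_v\in I_v$,
\begin{equation}\label{eq:cong}
m_v(\{g\in G_v:\ \|g-e\|_v\le\epsilon_v\})
\ge(1+q_v^{-2})^{-n}\,\epsilon_v^{\dim\G}.
\end{equation}

\medskip\noindent\emph{The simply connected cover.}
Let $\tilde\G\to\G$ be the simply connected cover, and $G_v^+$ the image of
$\tilde\G(K_v)$. This is an open subgroup of finite index in $G_v$
\cite[\S\S3.1, 6.4]{PR}. In Theorems \ref{th:1} and \ref{th:2} we have simply
$G_v^+=G_v$. By Chebotarev's theorem there is a place $w$ at which $\tilde\G$
splits. The group $\tilde\G(K_w)$ is then perfect \cite[\S7.2]{PR}, and
$\tilde\G(K)\tilde\G(K_w)$ is dense in $\tilde G_{V_K}$ by strong
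approximation \cite[\S7.4]{PR}.

\begin{Lemma}\label{l:char}
Every automorphic character is trivial on every $G_v^+$. If $\G$ is simply
connected, the only automorphic character is $1$.
\end{Lemma}

\begin{proof}
The pullback of the character to $\tilde G_{V_K}$ is trivial on $\tilde\G(K)$
and on the perfect group $\tilde\G(K_w)$, hence on a dense set.
\end{proof}

\subsection{Reduction to a single place}

\begin{Prop}\label{p:place}
Let $0<b<\fa_S(\G)/(1+\sigma_T)$. Then there is a place $u\in T$ such that,
for all sufficiently large $h$,
\begin{equation}\label{eq:growth}
m_u(\{g\in G_u^+:\ \height(g)\le h\})\gg h^b .
\end{equation}
\end{Prop}

\begin{proof}
We claim that there are $u\in T$ and $\lambda\in\Lambda_u$ with
\begin{equation}\label{eq:claim}
c_u\height(t_\lambda)<q_u^{\ell(\lambda)/b}.
\end{equation}
Suppose not. Choose $\tau>\sigma_T$ such that $s:=(1+\tau)b<\fa_S(\G)$. Then
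$$
\height(t_\lambda)^{-s}\le c_v^s\,q_v^{-(1+\tau)\ell(\lambda)}
\qquad(v\in T,\ \lambda\in\Lambda_v).
$$
By \eqref{eq:compact} and \eqref{eq:cartan}, every $v\in T$ satisfies
$$
\int_{G_v}\height^{-s}\,dm_v\ll_v\sum_{k\ge0}(k+1)^nq_v^{-\tau k}<\infty .
$$
For almost all $v\in T$ we have \eqref{eq:unram}, $c_v=1$, and $\height$ is
bi-invariant under $D_v$. Then
$$
\int_{G_v}\height^{-s}\,dm_v\le1+C_0\sum_{k\ge1}(k+1)^nq_v^{-\tau k}
=1+O(q_v^{-\tau}),
$$
uniformly in $v$. By \eqref{eq:sigma}, $\height^{-s}$ is integrable on $G_T$,
and therefore
$$
m_T(\{g\in G_T:\ \height(g)\le h\})\ll h^s .
$$
Let $\Omega\subset G_S$ be bounded. Choose a compact neighbourhood $Q$ of $e$
in $G_{V_K}$ whose translates $Q\gamma$, $\gamma\in\G(K)$, are disjoint. If
$\gamma\in\G(K)\cap\Omega$ and $\height(\gamma)\le h$, then
$$
Q\gamma\subset\Omega'\times\{g\in G_T:\ \height(g)\le Ch\},
$$
where the compact set $\Omega'\subset G_S$ and the constant $C$ depend only on
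$Q$ and $\Omega$. Comparing volumes, we find that there are $O(h^s)$ such
$\gamma$. Thus $\fa_S(\G)\le s$. This contradiction proves the claim.

Let $\theta>1$ be the right-hand side of \eqref{eq:claim}. By \eqref{eq:sub},
the element $t_{k\lambda}=t_\lambda^k$ has height at most $\theta^k$ for all
$k\ge1$. So $D_ut_{k\lambda}D_u$ consists of elements of height
$\ll\theta^k$, and its measure is $\gg q_u^{k\ell(\lambda)}=\theta^{kb}$. This
gives \eqref{eq:growth} for all large $h$, with $G_u$ in place of $G_u^+$.
Finally, $G_u$ is a union of finitely many translates of $G_u^+$, and a fixed
translation changes heights by a bounded factor.
\end{proof}

\section{Matrix coefficients}

The next lemma is the only spectral estimate in the paper.

\begin{Lemma}\label{l:baire}
Let $u\in V_K$ and $q>\fq_u(\G)$. There is a constant $M$ such that
$$
\int_{G_u}|\langle\pi(g)\psi,\phi\rangle|^q\,dm_u(g)
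\le M\|\psi\|^q\|\phi\|^q\qquad(\psi,\phi\in\mathcal H_u).
$$
\end{Lemma}

\begin{proof}
Put $c(\psi,\phi)=\langle\pi(\cdot)\psi,\phi\rangle$, a bounded function on
$G_u$. It lies in $L^q(G_u)$, by the definition of $\fq_u(\G)$ and
polarisation. The sets
$\{(\psi,\phi):\int|c(\psi,\phi)|^q\le j\}$, $j\in\mathbb N$, therefore cover
$\mathcal H_u\times\mathcal H_u$, and they are closed by Fatou's lemma. By
Baire's theorem one of them has an interior point $(\psi_1,\phi_1)$. Since
$$
c(\psi,\phi)=c(\psi_1+\psi,\phi_1+\phi)-c(\psi_1+\psi,\phi_1)
-c(\psi_1,\phi_1+\phi)+c(\psi_1,\phi_1),
$$
the integral is bounded near $(0,0)$. The lemma follows by homogeneity.
\end{proof}

\section{Duality}

Put
$$
\kappa_0=\frac{\fq_T(\G)}{2\fa_S(\G)}.
$$
A \emph{box} is a set $\Omega=\prod_{v\in S}\Omega_v$, where $\Omega_v$ is a
compact neighbourhood of $e$ in $G_v$, equal to $\G(O_v)$ for almost all $v$.
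Every bounded subset of $G_S$ lies in a box, and countably many boxes cover
$G_S$. We write
$$
G_{S'}^+=\prod_{v\in S'}G_v^+,\qquad
\Omega_{S'}^+=\prod_{v\in S'}(\Omega_v\cap G_v^+).
$$

\subsection{Rational points in a product of two sets}

\begin{Prop}\label{p:product}
Let $\kappa>\kappa_0$ and let $\Omega$ be a box. For every $S'$ and all Borel
sets $E,F\subset\Omega_{S'}^+$ of positive measure, there is
$\gamma\in\G(O_{T\cup S'})$ whose image in $G_{S'}$ lies in $EF$ and which
satisfies
$$
\height(\gamma)\ll\big(m_{S'}(E)\,m_{S'}(F)\big)^{-\kappa}.
$$
The implied constant is independent of $S'$, $E$ and $F$.
\end{Prop}

\begin{proof}
Since $\kappa>\kappa_0$, we can choose $0<b<\fa_S(\G)/(1+\sigma_T)$ with
$$
q:=2\kappa b>\sup_{v\in T}\fq_v(\G).
$$
Let $u\in T$ be the place given by Proposition \ref{p:place}.

We first thicken $E$ and $F$ to subsets of $G_{V_K}$. For $v\ne u$, let $L_v$
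be $\G(O_v)$ if $v$ is non-Archimedean, and a compact neighbourhood of $e$ in
$G_v^+$ otherwise. Let $L_u=U_uL_u'$, where $L_u'$ is a compact neighbourhood
of $e$ in $G_u^+$. Put
$$
\tilde E=E^{-1}\times\prod_{v\notin S'}L_v,\qquad
\tilde F=F\times\prod_{v\notin S'}L_v .
$$
Both sets lie in the compact set
$$
Q=\prod_{v\in S}(\Omega_v\cup\Omega_v^{-1}\cup L_v)\times\prod_{v\in T}L_v,
$$
which does not depend on $S'$, $E$ or $F$. Let $\phi$ and $\psi$ be the
indicator functions of the images of $\tilde E$ and $\tilde F$ in $\Upsilon$,
and let $\alpha,\beta\le1$ be their integrals. The fibres of $Q\to\Upsilon$
have at most $|Q^{-1}Q\cap\G(K)|$ elements, and $m_v(L_v)=1$ for almost all
$v$. Hence, uniformly in $S'$,
\begin{equation}\label{eq:ab}
\alpha\gg m_{S'}(E),\qquad\beta\gg m_{S'}(F).
\end{equation}

Next we show that
\begin{equation}\label{eq:split}
\phi=\alpha\xi+\phi_0,\qquad\psi=\beta\xi+\psi_0,\qquad
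\phi_0,\psi_0\in\mathcal H_u,
\end{equation}
where $\xi$ is $G_u^+$-invariant, $\xi\perp L^2_{00}(\Upsilon)$, and
$\|\xi\|\ge1$. If $\G$ is simply connected, this holds with $\xi=1$ by
Lemma \ref{l:char}. In general, let $W$ be the product of $U_u$ and the groups
$\G(O_v)$ for non-Archimedean $v\notin S'\cup\{u\}$. Then $\phi$ and $\psi$
are $W$-invariant, so they are orthogonal to every automorphic character that
is nontrivial on $W$. An automorphic character $\chi$ that is trivial on $W$
equals $1$ on $\tilde E\cup\tilde F$ by Lemma \ref{l:char}, so that
$\langle\phi,\chi\rangle=\alpha$ and $\langle\psi,\chi\rangle=\beta$. These
$\chi$ are orthonormal, hence finite in number by Bessel's inequality, and
they include $1$. Their sum is the required $\xi$.

For $g\in G_u^+$, \eqref{eq:split} gives
$$
\langle\pi(g)\psi,\phi\rangle
=\alpha\beta\|\xi\|^2+\langle\pi(g)\psi_0,\phi_0\rangle .
$$
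Let $Z$ be the set of $g\in G_u^+$ for which the left-hand side vanishes. On
$Z$ we have $|\langle\pi(g)\psi_0,\phi_0\rangle|\ge\alpha\beta$. Also
$\|\phi_0\|^2\le\alpha$ and $\|\psi_0\|^2\le\beta$. By Lemma \ref{l:baire} and
Chebyshev's inequality,
$$
m_u(Z)\le M(\alpha\beta)^{-q/2}=M(\alpha\beta)^{-\kappa b}.
$$
Compare this with \eqref{eq:growth} for $h=C(\alpha\beta)^{-\kappa}\ge C$,
where $C$ is a large constant. We obtain $g\in G_u^+\setminus Z$ with
$\height(g)\le C(\alpha\beta)^{-\kappa}$.

Since $g\notin Z$, the images of $g\tilde F$ and $\tilde E$ in $\Upsilon$
meet. In other words, $\tilde E^{-1}g\tilde F$ contains an element
$\gamma\in\G(K)$. Its component in $G_{S'}$ lies in $EF$, and it is integral
at every non-Archimedean place outside $S'\cup\{u\}$. Finally
$\height(\gamma)\ll\height(g)$ by \eqref{eq:compact}, and \eqref{eq:ab} gives
the stated bound.
\end{proof}

\subsection{Approximation along an orbit}

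Write
$$
\nu(\epsilon)=\prod_{v\in S'}\epsilon_v^{r_v\dim\X}.
$$

\begin{Prop}\label{p:orbit}
Let $\kappa>\kappa_0$, let $\Omega$ be a box, and let
$x^0\in\X(O_{T\cup S'})$. Then, for all $\epsilon$ and all $h>0$,
\begin{align}
\omega_S(gx^0,\epsilon)&\ll\nu(\epsilon)^{-2\kappa}
\quad\text{for all }g\in\Omega_{S'}^+,\label{eq:every}\\
m_{S'}(\{g\in\Omega_{S'}^+:\ \omega_S(gx^0,\epsilon)>h\})
&\ll h^{-1/\kappa}\,\nu(\epsilon)^{-1}.\label{eq:most}
\end{align}
The implied constants are independent of $g$, $\epsilon$ and $h$. If $\X=\G$
is simply connected and $x^0=e$, they are also independent of $S'$.
\end{Prop}

\begin{proof}
Let $F=\prod_{v\in S'}F_v$, where
$$
F_v=\{f\in\Omega_v\cap G_v^+:\ \|fx^0-x^0\|_v\le\epsilon_v/C_v\}.
$$
In view of the identity
$$
gff'x^0-gx^0=gf(f'x^0-x^0)+g(fx^0-x^0),
$$
we can choose $C_v\ge1$, depending only on $\Omega_v$, so that
\begin{equation}\label{eq:close}
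\|gff'x^0-gx^0\|_v\le\epsilon_v\qquad(g\in\Omega_v,\ f,f'\in F_v).
\end{equation}
When $\Omega_v=\G(O_v)$ we take $C_v=1$, as the ultrametric inequality allows.

Since $\X$ is homogeneous, the orbit map $G_v\to\X(K_v)$ is a submersion of
$K_v$-analytic manifolds. In suitable coordinates near $e$ it is a linear
projection onto $K_v^{\dim\X}$. Hence
$m_v(F_v)\gg_v\epsilon_v^{r_v\dim\X}$, and
\begin{equation}\label{eq:F}
m_{S'}(F)\gg\nu(\epsilon).
\end{equation}
If $\X=\G$ is simply connected and $x^0=e$, then $F_v$ is the set in
\eqref{eq:cong} for all $v$ outside a fixed finite set. As
$\prod_v(1+q_v^{-2})$ converges, \eqref{eq:F} is then uniform in $S'$.

For $\gamma\in\G(O_{T\cup S'})$ we have $\gamma x^0\in\X(O_{T\cup S'})$ and
$\height(\gamma x^0)\ll_{x^0}\height(\gamma)$. So \eqref{eq:close} gives
\begin{equation}\label{eq:approx}
\omega_S(gx^0,\epsilon)\ll\height(\gamma)
\qquad\text{if }g\in\Omega_{S'}^+\text{ and }\gamma\in gFF .
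\end{equation}
Now \eqref{eq:every} follows from Proposition \ref{p:product}, applied with
$E=gF$ and the box $\Omega\Omega$.

To prove \eqref{eq:most}, let $E$ be the Borel set on its left-hand side. We
may assume that it has positive measure. Proposition \ref{p:product} provides
an element $\gamma$ lying in $gF\subset gFF$ for some $g\in E$. By
\eqref{eq:approx} and \eqref{eq:F},
$$
h<\omega_S(gx^0,\epsilon)\ll\big(m_{S'}(E)\,\nu(\epsilon)\big)^{-\kappa},
$$
which is \eqref{eq:most}.
\end{proof}

\section{Proofs of the theorems}

Put $|\epsilon|=\prod_{v\in S'}\epsilon_v$ and $\eta=\delta\,\fq_T(\G)/2$.
Then $\eta>0$.\footnote{It is well known that $\fq_T(\G)\ge2$. Positivity also
follows from \eqref{eq:every} with $\X=\G$ and $S'=\{v\}$. If $\kappa_0$ were
$0$, then $\epsilon_v^{-o(1)}$ balls of radius $\epsilon_v$ would cover a
neighbourhood of $e$ in $G_v$, which is impossible.}
The bounds asserted in parts (i) of Theorems \ref{th:1} and \ref{th:3}, in
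Theorem \ref{th:2}, and in parts (ii) are, respectively,
$$
\nu(\epsilon)^{-\kappa_0}|\epsilon|^{-\eta},\qquad
\big(\nu(\epsilon)|\epsilon|^{\sigma_S}\big)^{-\kappa_0}|\epsilon|^{-\eta},
\qquad
\nu(\epsilon)^{-2\kappa_0}|\epsilon|^{-2\eta}.
$$
In the first two cases it suffices to prove, for each $\kappa>\kappa_0$ and
each $\tau>0$ (respectively $\tau>\sigma_S$), that
\begin{equation}\label{eq:goal1}
\omega_S(x,\epsilon)\ll\big(\nu(\epsilon)|\epsilon|^{\tau}\big)^{-\kappa}
\end{equation}
for almost every $x$. In the third case it suffices to prove, for each
$\kappa>\kappa_0$, that
\begin{equation}\label{eq:goal2}
\omega_S(x,\epsilon)\ll\nu(\epsilon)^{-2\kappa}.
\end{equation}
The implied constants may depend on $\kappa$, $\tau$, and the data on which
the thresholds $\epsilon_0$ or $\epsilon_v^0$ are allowed to depend.

Indeed, $\nu(\epsilon)\ge|\epsilon|^{2\dim\X}$. So if $\kappa$ and $\tau$ are
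close enough to their lower limits, these estimates give the asserted bound
multiplied by $O(|\epsilon|^{\eta/2})$. This factor is at most $1$ once
$|\epsilon|<c$, for some $c\in(0,1)$. We take $\epsilon_0=c$. We take
$\epsilon_v^0=1$ if $v$ is non-Archimedean with $q_v>1/c$, and
$\epsilon_v^0=c$ at the finitely many other places. Either choice forces
$|\epsilon|<c$. Only rational $\kappa$ and $\tau$ are needed, so one null set
serves for all $\delta$.

\subsection{Approximation at almost every point of the group}

\begin{proof}[Proof of Theorem \ref{th:1}(i)]
For later use we argue with arbitrary $\G$, $\X$ and
$x^0\in\X(O_{T\cup S'})$. Fix $S'$, a box $\Omega$, $\kappa>\kappa_0$ and
$\tau>0$. Put $h_\epsilon=(\nu(\epsilon)|\epsilon|^\tau)^{-\kappa}$. By
\eqref{eq:most},
\begin{equation}\label{eq:bc}
m_{S'}(\{g\in\Omega_{S'}^+:\ \omega_S(gx^0,\epsilon)>h_\epsilon\})
\ll|\epsilon|^\tau .
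\end{equation}
Call $\epsilon$ \emph{discrete} if $\epsilon_v\in\{q_v^{-j}\}_{j\ge1}$ at the
Archimedean places of $S'$ as well. The sum of $|\epsilon|^\tau$ over discrete
$\epsilon$ is $\prod_{v\in S'}(q_v^\tau-1)^{-1}<\infty$. By the
Borel--Cantelli lemma, almost every $g\in\Omega_{S'}^+$ satisfies
$\omega_S(gx^0,\epsilon)\le h_\epsilon$ for all but finitely many discrete
$\epsilon$. The remaining values are finite by \eqref{eq:every}, so
$\omega_S(gx^0,\epsilon)\ll_g h_\epsilon$ for all discrete $\epsilon$.

Any $\epsilon$ can be made discrete by decreasing each Archimedean coordinate
by a factor of at most $4$. This does not decrease $\omega_S$, and it changes
$h_\epsilon$ by a bounded factor. Using countably many boxes, we conclude that
\begin{equation}\label{eq:ae}
\text{\eqref{eq:goal1} holds at $x=gx^0$ for almost every $g\in G_{S'}^+$.}
\end{equation}
Now take $\X=\G$ simply connected and $x^0=e$. The preimage in $G_S$ of a null
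subset of $G_{S'}$ is null, and there are countably many $S'$. The assertion
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Take $\X=\G$, $x^0=e$ and $\tau>\sigma_S$. The estimate \eqref{eq:bc} is now
uniform in $S'$, and $m_v(\Omega_v)=1$ for almost all $v$. Hence
$$
m_S(\{x\in\Omega:\ \omega_S(x,\epsilon)>h_\epsilon\})\ll|\epsilon|^\tau
$$
uniformly in $S'$. The sum of $|\epsilon|^\tau$ over all pairs
$(S',\epsilon)$ with $\epsilon$ discrete is at most
$\prod_{v\in S}(1-q_v^{-\tau})^{-1}$, which is finite by \eqref{eq:sigma}.
Apply the Borel--Cantelli lemma in $\Omega$ to this whole family, and pass to
arbitrary $\epsilon$ as above. This gives \eqref{eq:goal1} for almost every
$x$, with a constant independent of $S'$.
\end{proof}

\subsection{Approximation at every point of the group}

\begin{proof}[Proof of Theorem \ref{th:1}(ii)]
Enlarge $\Omega$ to a box. Then \eqref{eq:every}, with $\X=\G$ and $x^0=e$, is
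\eqref{eq:goal2}, uniformly in $x\in\Omega$ and in $S'$.
\end{proof}

\subsection{Approximation on homogeneous varieties}

\begin{proof}[Proof of Theorem \ref{th:3}]
The orbit maps $G_{S'}^+\to X_{S'}$ are products of submersions, so they are
open. The orbit of a point of $\mathcal X$ therefore meets
$\X(O_{T\cup S'})$. Thus $\mathcal X$ is covered by the countably many orbits
$G_{S'}^+x^0$ with $x^0\in\X(O_{T\cup S'})$.

By Fubini's theorem in local coordinates, a subset of such an orbit is null if
its preimage in $G_{S'}^+$ is null. So (i) follows from \eqref{eq:ae}. The
interiors of the sets $\Omega_{S'}^+x^0$, as $\Omega$ and $x^0$ vary, cover
$\mathcal X$, and finitely many of them cover the compact set $\overline Y$.
So (ii) follows from \eqref{eq:every}.
\end{proof}

\section*{Notation}

{\small
\begin{tabular}{ll}
$T$, $S'$ & the complement of $S$, and a finite nonempty subset of $S$,\\
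$u$ & the auxiliary place, see Proposition \ref{p:place},\\
$G_v^+$ & the image in $G_v$ of the simply connected cover,\\
$m_v$, $m_R$ & Haar measures on $G_v$ and $G_R$,\\
$D_v$, $t_\lambda$, $\ell(\lambda)$ & data of the Cartan decomposition,
see \eqref{eq:cartan},\\
$\mathcal H_v$ & the $U_v$-invariant vectors in $L^2_{00}(\Upsilon)$,\\
$\kappa_0$ & $\fq_T(\G)/(2\fa_S(\G))$,\\
$|\epsilon|$, $\nu(\epsilon)$ & $\prod_{v\in S'}\epsilon_v$ and
$\prod_{v\in S'}\epsilon_v^{r_v\dim\X}$.
\end{tabular}
}

\end{document}
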